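\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Fourier's law without chaos or disorder:\\ diffusion and conduction in a stack of flat plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have long suggested that a periodic billiard with flat walls can conduct heat normally, although its entropy and Lyapunov exponents vanish. We prove this for a three-dimensional stack of identical parallel plates, with finitely many rectangular holes per cell, placed between two Maxwellian walls at distance $L$. For almost every checkerboard pattern with enough holes, the heat current is asymptotic to $\kappa(T_1-T_2)/L$. The conductivity $\kappa$ is finite, positive and given by the Green--Kubo formula. We also compute the temperature profile.
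\end{abstract}

\section{Introduction}

Since the work of Bunimovich and Sinai on the periodic Lorentz gas \cite{BS}, exponential instability has been the standard route from mechanics to transport laws. Cencini, Cecconi, Falcioni and Vulpiani \cite{CCFV} argued that it is not a necessary one. Their evidence includes diffusion in wind-tree models \cite{DC} and in a forced staircase map of slope one \cite{stair}, and normal heat conduction in channels with triangular obstacles \cite{LWH,LCW}.

This evidence is numerical, and the long time behavior of such systems is delicate. Planar channels with accessible parallel faces appear to be superdiffusive \cite{SL}. In the periodic wind-tree model the displacement exponent is $2/3$ \cite{DHL}. For the closely related triangle map, the central limit theorem is still a conjecture \cite{DE}.

Rigorous results for Lorentz gases coupled to reservoirs use either chaos or disorder. Dolgopyat and N\'andori \cite{DN} obtained density profiles for dispersing scatterers. Fourier's and Fick's laws are known for random scatterers at vanishing density \cite{LS,BNPP}. The closest result without chaos is Lefevere's proof of Fick's law for a high-dimensional lattice gas \cite{Lef}, whose scatterers are placed at random.

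On the other hand, zero entropy is known to be compatible with Gaussian fluctuations. This was shown for specially built observables \cite{BD}, and later for all smooth observables of suitable smooth systems \cite{DDKN,DFK}. Colbrook and Stepaniants \cite{CS} recently obtained Brownian limits for a real-analytic flow of zero topological entropy. These smooth examples draw their randomness from a rapidly mixing group action in a fiber. They are not billiards, and no stationary current is considered.

Here we prove the law
\[
J_L=\big(\kappa+o(1)\big)\,\frac{T_1-T_2}{L},\qquad 0<\kappa<\infty ,
\]
for a fixed periodic billiard with finitely many flat faces per cell (Theorem~\ref{th:F}). To our knowledge this is the first proof of Fourier's law in such a billiard. The geometry is typical in a finite-dimensional family. The walls emit the full Maxwellian distribution, so nearly resonant directions, which allow very long flights, are included.

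Section~\ref{sec:diff} introduces the model and establishes the properties of its diffusion that we need. A by-product is normal diffusion for a forced staircase map. Section~\ref{sec:heat} turns to conduction and contains the main theorem.

\section{On the origin of diffusion in a stack of plates}
\label{sec:diff}

Let $\T=\mathbb R/\Z$ and $\omega(y)=(-1)^{\lfloor y\rfloor}$. For $\beta,\beta'\in(\mathbb R/2\Z)^{2M}$ define the $1$-periodic functions
\[
\chi(y)=\prod_{r=1}^{2M}\omega(y-\beta_r),\qquad
\chi'(z)=\prod_{r=1}^{2M}\omega(z-\beta'_r).
\]
In every plane $x\in\Z$ we place a two-sided mirror on the set $\{\chi(y)\chi'(z)=-1\}$. Each plate is thus an uneven checkerboard, with $2M^2$ rectangular holes per unit cell. Point particles of unit mass move freely, reflect specularly and do not interact.

A collision changes only the sign $s$ of $v_x$. A particle therefore reaches a plane $x\in\Z$ at time intervals $1/|v_x|$. Put $\alpha=v_y/|v_x|$ and $\alpha'=v_z/|v_x|$, both reduced modulo $1$. From one arrival to the next, the dynamics is
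\begin{equation}\label{eq:map}
(y,z,s)\mapsto\big(y+\alpha,\;z+\alpha',\;s\,\chi(y)\chi'(z)\big)
\quad\text{on }\T^2\times\{\pm1\}.
\end{equation}
This is a piecewise translation and a two-point extension of a rotation. Hence the billiard has zero Lyapunov exponents and zero Kolmogorov--Sinai entropy.

Let $s_n$ be the sign after $n$ steps, so that $S_n=s_0+\dots+s_{n-1}$ is the displacement along $x$. We write $\av{\cdot}$ for the average over the uniform invariant distribution of $(y,z,s)$, \emph{at fixed parameters}. The uniform average over the parameters $(\alpha,\alpha',\beta,\beta')$ is denoted by $\E$. A subscript indicates a partial average.

\begin{theorem}\label{th:D}
There is $M_0$ such that the following holds for $M\ge M_0$.
\begin{enumerate}
\item[a)] The quantity $\Theta=\sup_{k\ge0}2^{-k}\av{S_{2^k}^4}^{1/2}$ satisfies $\E\Theta<\infty$.
\item[b)] For almost all parameters the Green--Kubo sum
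\[
\sigma^2=\lim_{k\to\infty}\sum_{|a|<2^k}\av{s_0s_a}
\]
exists and is positive. Moreover $\av{S_n^2}/n\to\sigma^2$, and the linearly interpolated path $N^{-1/2}S_{Nt}$ converges in law to $\sigma W_t$, where $W$ is a standard Brownian motion.
\item[c)] $\E|\sigma^2-1|\to0$ as $M\to\infty$.
\end{enumerate}
\end{theorem}

Part a) is what will control the nearly resonant directions in Sect.~\ref{sec:heat}.

For $n\in\Z$ define $\omega_n$ by $\omega_0=1$ and $\omega_{n+1}(y)=\omega_n(y)\omega(y+n\alpha)$. Then
\begin{equation}\label{eq:cob}
\omega_n(y+\alpha)=\omega_n(y)\,\omega(y)\,\omega(y+n\alpha).
\end{equation}
Put $g_n(y)=\prod_r\omega_n(y-\beta_r)$, and define $g'_n(z)$ in the same way from $\alpha',\beta'$. We have
\[
s_n=s\,g_n(y)\,g'_n(z),\qquad g_{n+m}(y)=g_n(y)\,g_m(y+n\alpha).
\]
Each factor of $s_n$ comes from a skew product of the kind studied by Veech \cite{Veech}. The use of \eqref{eq:cob} as a coboundary relation also goes back to that work.

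\subsection{Cancellations, scale by scale}

We first show that the correlations of one factor are small, unless the times involved are paired at most scales. The counting is in the spirit of the Erd\H os--Kahane argument, as used in \cite{BuS}.

Fix $\varepsilon=10^{-4}$ and a large integer $\Lambda$. It suffices that $\Lambda^\varepsilon\ge\max\{17/\varepsilon,(2C_0)^4\}$, where $C_0\ge1$ is the absolute constant in the proof of Lemma~\ref{l:count}. Constants $C$ in this subsection depend only on $\Lambda$.

Let $\alpha$ be irrational, with continued fraction denominators $q_i$, and let $\|\cdot\|$ be the distance to $\Z$. We use the standard facts \cite{Kh}
\begin{equation}\label{eq:cf}
\|q_i\alpha\|<\frac1{q_{i+1}},\qquad
\|k\alpha\|>\frac1{2q_{i+1}}\quad(0<k<q_{i+1}),\qquad q_{i+2}\ge2q_i .
\end{equation}
Also, given the first $i$ partial quotients of a uniform $\alpha$, the probability that $q_{i+1}>H$ is at most $4q_i/H$.

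For $j\ge1$ let $P_j$ be the least denominator exceeding $\Lambda^j$, and set
\[
h_j=P_j/\Lambda^j,\qquad \Delta_J=\prod_{j=1}^J\min(h_j,\Lambda).
\]
The scale $j$ is \emph{regular} if $h_j\le\Lambda$. The product of $h_j/\Lambda$ over the regular $j\le J$ equals $\Delta_J\Lambda^{-J}$.

\begin{lemma}\label{l:Delta}
$\E\Delta_J\le\Lambda^{2\varepsilon J}$.
\end{lemma}

\begin{proof}
Let $\tilde h_j=h_j$ if $j=1$ or $P_j\ne P_{j-1}$, and $\tilde h_j=1$ otherwise. Along a run of scales with the same $P_j$, each step divides $h_j$ by $\Lambda$. So the product of $\min(h_j,\Lambda)$ over the run is at most its first $h_j$, and $\Delta_J\le\prod_{j\le J}\tilde h_j$.

Condition on the partial quotients up to the one that produces $P_{j-1}$ (on nothing if $j=1$). They determine $\tilde h_1,\dots,\tilde h_{j-1}$ and whether $j$ starts a run. For $t\ge1$, the conditional probability of $\tilde h_j>t$ is at most the conditional mean of $\sum_{q_i\le\Lambda^j}4q_i/(t\Lambda^j)$, which is at most $16/t$. The conditional mean of $\tilde h_j^{1-\varepsilon}$ is therefore at most $17/\varepsilon\le\Lambda^\varepsilon$. Finally, $\Delta_J\le\Lambda^{\varepsilon J}\Delta_J^{1-\varepsilon}$.
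\end{proof}

Call $u\in\T$ \emph{$j$-resonant} if $\|u+k\alpha\|\le\Lambda^{-j-1}$ for some $|k|<P_j$. Given $\mathbf x\in\T^p$, a regular scale $j$ is \emph{active} if there is an $i$ such that none of the differences $x_i-x_l$, $l\ne i$, is $j$-resonant. Let $\mathcal A(\mathbf x)$ be the number of active scales, and put $K_\alpha(\mathbf x)=\Lambda^{-4\mathcal A(\mathbf x)}$. We choose $M_0$ so that
\[
(1-\Lambda^{-3})^{2M_0/3}\le\Lambda^{-4}.
\]

\begin{lemma}\label{l:cancel}
Suppose that each value in the list $y_1,\dots,y_p$ occurs an even number of times. Let $n_i\in\Z$ and $x_i=y_i+n_i\alpha$. Then
\[
0\le\E_\beta\prod_{i=1}^pg_{n_i}(y_i)\le K_\alpha(\mathbf x).
\]
\end{lemma}

\begin{proof}
The expectation equals $(\frac12\int_{-2}^0F)^{2M}$, where $F(t)=\prod_i\omega_{n_i}(y_i+t)$. We have $F(t+1)=\pm F(t)$ with a constant sign. By \eqref{eq:cob}, $F(t+\alpha)=F(t)\prod_i\omega(x_i+t)$.

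Let $\eta_j$ be the supremum of $|I|^{-1}|\int_IF|$ over intervals of length at least $\Lambda^{-j}$. It is nondecreasing in $j$ and at most $1$. We claim that
\begin{equation}\label{eq:gain}
\eta_{j-1}\le(1-\Lambda^{-3})\,\eta_{j+2}\qquad\text{if $j$ is active.}
\end{equation}
Iterating over the active scales in the most frequent class modulo $3$ gives $\eta_0\le(1-\Lambda^{-3})^{\mathcal A/3}$, which proves the lemma.

To prove the claim, let $P=P_j$, let $P^-$ be the preceding denominator, and put $q=\max(P^-,P-P^-)$. Then $P/2\le q<P$. Let $\delta$ be $q\alpha$ minus its nearest integer. By \eqref{eq:cf}, $1/(2P)<|\delta|<2/P$. Moreover
\[
F(t+\delta)=\pm F(t)G(t),\qquad G(t)=\prod_i\prod_{0\le k<q}\omega(x_i+k\alpha+t),
\]
again with a constant sign.

Take $i$ as in the definition of an active scale, and consider the points $-x_i-k\alpha+\Z$, $0\le k<q$. They have two properties.

i) Every real number is within $4/P$ of one of them. Indeed, every point of $P^{-1}\Z$ is within $1/P$ of some $k\alpha$ modulo $1$, with $0\le k<P$. If $k\ge q$, replacing $k$ by $k-q$ costs $|\delta|$.

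ii) Each of them is a sign change of $G$, at distance more than $\frac12\Lambda^{-j-1}$ from the jumps of all the other factors of $G$. This follows from \eqref{eq:cf}, regularity and non-resonance.

Put $\ell=\Lambda^{-j-2}$. By ii), on one side of each such point there is an interval $E$ of length $\ell$ on which $F(t+\delta)=-F(t)$. The integrals of $F$ over $E$ and $E+\delta$ cancel.

Now cut any interval of length at least $\Lambda^{1-j}$ into pieces $I$ with $\Lambda^{1-j}\le|I|\le2\Lambda^{1-j}$. By i), each piece contains such a pair $E,E+\delta$ within $7\Lambda^{-j}$ of its center. Removing the pair leaves three intervals, each of length at least $\ell$. Hence $|\int_IF|\le(|I|-2\ell)\eta_{j+2}$, which gives \eqref{eq:gain}.
\end{proof}

Let $J(N)$ be the largest $J\ge0$ with $\Lambda^{J+1}\le N$, or $0$ if there is none.

\begin{lemma}\label{l:count}
Let $d\in\{2,4\}$ and $p=2d$.
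\begin{enumerate}
\item[a)] For every irrational $\alpha$ and every $\mathbf c\in\T^p$,
\[
\sum_{\mathbf n\in\{0,\dots,N-1\}^p}K_\alpha(\mathbf c+\mathbf n\alpha)\le CN^{d+\varepsilon}\Delta_{J(N)}^d .
\]
\item[b)] Let $\mathbf n,\tilde{\mathbf n}\in\Z^d$, and suppose that one coordinate of $\mathbf n$ is at distance at least $B$ from its other coordinates. Put $x_i=z+n_i\alpha$ and $x_{d+i}=\tilde z+\tilde n_i\alpha$. Then
\[
\int_{\T^3}K_\alpha(\mathbf x)\,d\alpha\,dz\,d\tilde z\le CB^{-1/16}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By a $j$-interval or $j$-cube we mean a cell of the grid of side $\Lambda^{-j}$. By \eqref{eq:cf}, an arc of length $2\Lambda^{-j}$ contains at most $10h_j$ of the points $k\alpha$, $|k|<P_j$. This has two consequences, with an absolute constant $C_0$.

i) The $(j+1)$-intervals that come within $2\Lambda^{-j-1}$ of one of these points fill at most a fraction $C_0h_j/\Lambda$ of any $j$-interval.

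ii) For regular $j$, let $E_j$ be the union of the $(j+1)$-cubes containing a point at which $j$ is not active. Then $E_j$ fills at most a fraction $(C_0h_j/\Lambda)^d$ of any $j$-cube.

To see ii), join $i$ to $l$ when $x_i-x_l$ is $j$-resonant. This graph has no isolated vertex, so it has a spanning forest with at least $d$ edges. There are boundedly many forests. For each one, choose the $(j+1)$-intervals of the coordinates starting from the roots. A root has $\Lambda$ choices, and any other vertex has $\min(\Lambda,O(h_j))$ choices.

a) Let $J=J(N)$. If no scale $j\le J$ is regular, the bound is trivial. Otherwise let $j_*$ be the last regular one. Then
\[
K_\alpha\le\prod_{j<j_*\ \rm regular}(\Lambda^{-4}+\mathbf 1_{E_j}),
\]
and the right side is constant on $j_*$-cubes. Cover $\{0,\dots,N-1\}$ by at most $2N/P_{j_*}$ blocks of length $P_{j_*}$. By \eqref{eq:cf}, each block puts at most $3P_{j_*}\Lambda^{-j_*}$ points $c_i+n\alpha$ in a given $j_*$-interval. So the average of the right side over $\mathbf n$ is at most $6^p$ times its integral. Integrate from the finest scale to the coarsest, using ii). The result is at most
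\[
\prod_{j<j_*\ \rm regular}(2C_0h_j/\Lambda)^d
\le C(2C_0)^{4J}(\Delta_J\Lambda^{-J})^d\le CN^{\varepsilon-d}\Delta_J^d .
\]

b) Let $n_1$ be the distant coordinate. We may assume that $B$ is large. Take $J$ maximal such that $H=2\Lambda^{J+1}$ satisfies $H^2\le B$. Subdivide the Farey intervals of order $H$ into intervals $I$ with $H^{-2}\le|I|\le2H^{-2}$.

A continued fraction cylinder with last denominator $q_i\le H/2$ has endpoints with denominators at most $H$. Hence the regular scales $j\le J$, their $P_j$, and $\Delta_J$ are constant on each $I$. For $|k|<\Lambda^{J+1}$, the point $k\alpha$ moves by less than $\Lambda^{-J-1}$ as $\alpha$ ranges over $I$.

Let $(\alpha,z,\tilde z)$ be uniform in $I\times\T^2$. Each difference $x_1-x_l$, $l\ge2$, has density at most $2$ on $\T$. For $l\le d$ this holds because $|n_1-n_l||I|\ge1$, and for $l>d$ the difference is uniform. Apply i) at one fixed irrational point of $I$. For any set $\mathcal J_l$ of regular scales up to $J$, the probability that $x_1-x_l$ is resonant at all of them is at most $2\prod_{j\in\mathcal J_l}(C_0h_j/\Lambda)$.

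Now expand the product in
\[
K_\alpha(\mathbf x)\le\prod_{j\le J\ \rm regular}\Big(\Lambda^{-4}+\sum_{l=2}^p\mathbf 1\{x_1-x_l\text{ is $j$-resonant}\}\Big).
\]
Each term involves at most seven disjoint sets $\mathcal J_l$. The smallest of the corresponding bounds shows that its event has probability at most $2\prod_{j\in\cup\mathcal J_l}(C_0h_j/\Lambda)^{1/7}$. The mean of $K_\alpha$ on $I\times\T^2$ is thus at most $2(8C_0)^J(\Delta_J\Lambda^{-J})^{1/7}$. By Jensen's inequality and Lemma~\ref{l:Delta}, the average over $I$ is at most $2\Lambda^{-J/8}\le CB^{-1/16}$.
\end{proof}

\subsection{Second and fourth moments of the displacement}

It is useful to shift one factor of $s_n$ in time against the other. Let $w$ be a step function on $[0,1)$ with rational values and breakpoints. For $m\in\Z$ put
\[
s_n^{(m)}=s\,g_{n+m}(y)\,g'_n(z),\qquad
Z_m=\frac1{\sqrt N}\sum_{n=0}^{N-1}w(n/N)\,s_n^{(m)} .
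\]
The measure preserving map $(y,z,s)\mapsto(y+\alpha,z,s\chi(y))$ turns $Z_m$ into $Z_{m+1}$. Thus \emph{all the $Z_m$ have the same law}. With $\Gamma(a)=\int g_a$ and $\Gamma'(a)=\int g'_a$, which are even in $a$, define
\[
R_B(m)=\sum_{|a|<B}\Gamma(a+m)\Gamma'(a).
\]
In particular $R_B(0)=\sum_{|a|<B}\av{s_0s_a}$. From now on $B$ is a power of $2$.

\subsubsection*{Distant times}

Let $d\in\{2,4\}$. Call $\mathbf n\in\{0,\dots,N-1\}^d$ \emph{far} if one coordinate is at distance at least $B$ from all the others. For fixed coefficients $|c(\mathbf n)|\le1$, consider
\[
Y=N^{-d/2}\sum_{\mathbf n\ \rm far}c(\mathbf n)\Big\langle\prod_{i=1}^ds_{n_i}^{(m_i)}\Big\rangle .
\]
Write $Y^2$ as a sum over $\mathbf n,\tilde{\mathbf n}$, with two independent initial conditions. Let $\E'=\E_{\alpha',\beta,\beta'}$. The $\E'$-mean of each term factorizes into a part in $g$ and a part in $g'$. Both are bounded by Lemma~\ref{l:cancel}. Apply Lemma~\ref{l:count}b) to the part in $g'$, and then sum the part in $g$ by Lemma~\ref{l:count}a). This gives
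\begin{equation}\label{eq:far}
\E'Y^2\le CN^\varepsilon\Delta_{J(N)}^d\,B^{-1/16}.
\end{equation}
The constant is independent of $M\ge M_0$. It is also independent of the $m_i$, which only change the vector $\mathbf c$ in Lemma~\ref{l:count}a).

The difference $R_{2B}(m)-R_B(m)$ has the form $2Y$, with $d=2$ and $N=4B$. By \eqref{eq:far} and Lemma~\ref{l:Delta},
\begin{equation}\label{eq:R}
\E|R_{2B}(m)-R_B(m)|\le CB^{-1/40}.
\end{equation}
So $R(m)=\lim_BR_B(m)$ exists almost everywhere and in $L^1$, and $\sigma^2=R(0)$. For almost every $\alpha$, Borel--Cantelli gives $\Delta_J\le C_\alpha\Lambda^{3\varepsilon J}$. Hence also
\begin{equation}\label{eq:unif}
\sup_m\E'|R(m)-R_B(m)|\le C_\alpha B^{-1/40}.
\end{equation}

\subsubsection*{Paired times}

Now choose $B$ with $N^{1/8}/2<B\le N^{1/8}$. Constants may here depend on $M$, $w$ and the $m_i$. Set
\[
V_{il}=\frac1N\sum_{\substack{0\le n,n'<N\\ |n-n'|<B}}w(n/N)\,w(n'/N)\,s_n^{(m_i)}s_{n'}^{(m_l)} .
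\]
A quadruple that is not far either has diameter less than $3B$, or splits in exactly one way into two pairs at distance less than $B$. Therefore
\begin{align*}
\av{Z_{m_1}Z_{m_2}}&=\av{V_{12}}+Y_2,\\
\av{Z_{m_1}Z_{m_2}Z_{m_3}Z_{m_4}}&=\av{V_{12}V_{34}+V_{13}V_{24}+V_{14}V_{23}}+Y_4+O(B^3/N).
\end{align*}
By \eqref{eq:far} and Lemma~\ref{l:Delta}, the far terms satisfy $\E|Y_d|^{2/d}\le CN^{3\varepsilon-1/512}$.

Let $\mathcal D_N$ be the supremum, over $n\le N$ and rectangles $\mathcal R\subset\T^2$, of
\[
\big|\#\{0\le k<n:(k\alpha,k\alpha')\in\mathcal R\}-n|\mathcal R|\big| .
\]
The Erd\H os--Tur\'an--Koksma inequality \cite{KN} gives
\[
\mathcal D_N\le C+C\sum_{0<\max(|k|,|l|)\le N}\frac{\min(N,\|k\alpha+l\alpha'\|^{-1})}{(1+|k|)(1+|l|)},
\qquad\text{so}\qquad \E\mathcal D_N\le C\log^3(2N).
\]
We can write $s_n^{(m_i)}s_{n+a}^{(m_l)}=\varphi_a(y+n\alpha,z+n\alpha')$. For $|a|<B$, the function $\varphi_a$ is a signed sum of $O(B^2)$ indicators of rectangles. Its mean is $\Gamma(a+m_l-m_i)\Gamma'(a)$. Summing over $n$ and $a$ gives, uniformly in the initial condition,
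\[
V_{il}=r_{il}+O(B^3\mathcal D_N/N),\qquad r_{il}=R_B(m_i-m_l)\int_0^1w^2 .
\]
Both $V_{il}$ and $r_{il}$ are $O(B)$, and $B^4\le\sqrt N$. We conclude that
\begin{equation}\label{eq:wick}
\begin{aligned}
\av{Z_{m_1}Z_{m_2}}&=r_{12}+\mathcal E_2(N),\\
\av{Z_{m_1}Z_{m_2}Z_{m_3}Z_{m_4}}&=r_{12}r_{34}+r_{13}r_{24}+r_{14}r_{23}+\mathcal E_4(N),
\end{aligned}
\end{equation}
with $\E|\mathcal E_d(N)|^{2/d}\le CN^{-1/1000}$.

Taking $w=1$ and $m_i=0$, we get
\[
\Theta\le\sqrt3\,\sup_B|R_B(0)|+\sum_k|\mathcal E_4(2^k)|^{1/2}.
\]
Together with \eqref{eq:R}, this proves Theorem~\ref{th:D}a).

For $a\neq0$, the function $t\mapsto\omega_a(y+t)\omega_a(\tilde y+t)$ takes both signs on intervals, for almost all $(\alpha,y,\tilde y)$. Now $\E\Gamma(a)^2$ is the integral of the $2M$-th power of its mean, so it tends to $0$ as $M\to\infty$. Thus $\E|R_B(0)-1|\to0$ for fixed $B$. Since \eqref{eq:R} is uniform in $M$, Theorem~\ref{th:D}c) follows.

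Finally, put $N_k=k^{2000}$. For almost all parameters, the errors in \eqref{eq:wick} tend to zero along $N_k$, for all $w$ and all $m_i$ at once.

\subsection{Gaussian or not? The role of near recurrences}

Four Gaussian moments do not make a distribution Gaussian. The missing information comes from the fact that the first factor almost repeats itself at certain times.

Let $q$ be a denominator of $\alpha$, and let $\delta$ be $q\alpha$ minus its nearest integer. Suppose that $q|\delta|<1/(16M)$. Let $I$ be the interval with endpoints $-\delta$ and $0$, and let
\[
A=\bigcup_{0\le k<q}(I-k\alpha)\subset\T .
\]
By \eqref{eq:cf} these intervals have disjoint closures. They lie within $2|\delta|$ of $q^{-1}\Z$. Since $\omega_q$ changes sign exactly at the points $-k\alpha+\Z$, $0\le k<q$,
\begin{equation}\label{eq:tower}
\omega_{2q}(y)=\pm\,\omega_q(y)\,\omega_q(y+\delta)=\pm\big(1-2\cdot\mathbf 1_A(y)\big).
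\end{equation}

Call such a $q$ \emph{separating} if $\|q(\beta_r-\beta_l)\|>1/(4M)$ for all $r\ne l$. In that case the sets $A+\beta_r$ have disjoint closures, and $\Gamma(2q)=1-4Mq|\delta|$. By Weyl's theorem \cite{KN}, for any distinct integers $k_j$ the sequence $k_j\beta$ is equidistributed in $\T^{2M}$ for almost every $\beta$. So any infinite sequence of such denominators, chosen independently of $\beta$, almost surely contains infinitely many separating ones.

\begin{lemma}\label{l:rigid}
For almost all parameters there are arbitrarily small $\lambda>0$ and integers $m_j\to\infty$, depending on $\lambda$, such that $R(m+m_j)\to(1-\lambda)R(m)$ for every $m\in\Z$.
\end{lemma}

\begin{proof}
Almost every $\alpha$ satisfies \eqref{eq:unif} and has every positive integer as a partial quotient infinitely often. Fix such an $\alpha$ and an integer $b>16M$. Among the denominators followed by the partial quotient $b$, choose a sequence with $q|\delta|\to\theta\in[1/(b+2),1/b]$. Let $m_j$ be the corresponding numbers $2q$.

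We have $g_{2q}(y+\alpha)=g_{2q}(y)\chi(y)\chi(y+2\delta)$, and $\delta\to0$. So every weak $L^2$ limit of $g_{m_j}-\Gamma(m_j)$ is invariant under the rotation. It also has mean zero, so it vanishes. Hence, for every $a$,
\[
\Gamma(a+m_j)-\Gamma(m_j)\Gamma(a)=\int g_a(y)\big[g_{m_j}(y+a\alpha)-\Gamma(m_j)\big]dy\to0 .
\]
For fixed $B$, it follows that $R_B(m+m_j)-\Gamma(m_j)R_B(m)\to0$ boundedly. By \eqref{eq:unif},
\[
\E'|R(m+m_j)-\Gamma(m_j)R(m)|\to0 .
\]
Along a subsequence depending only on $\alpha$ and $b$, the convergence holds almost everywhere, for all $m$. Keep the separating denominators in this subsequence. The lemma follows with $\lambda=4M\theta\le4M/b$.
\end{proof}

That spectral rigidity can force Gaussian statistics is an idea of Foia\c s and Str\u atil\u a \cite{FS}. We implement it by Stein's method, in the form that needs only equality of laws \cite{Rol}.

Fix typical parameters and $w$, and put $u=\sigma^2\int w^2$. Take $\lambda$ and $m_j$ from Lemma~\ref{l:rigid}. Thin the sequence so that $|R(m_j-m_i)-(1-\lambda)R(m_i)|\le1/j$ for $i<j$. Let $X_j=Z_{m_j}-Z_0$. Let first $N\to\infty$ along $N_k$, and then $i\to\infty$ with $j>i$. By \eqref{eq:wick},
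\begin{gather*}
\av{X_j^2}\to2\lambda u,\qquad \av{X_jZ_0}\to-\lambda u,\qquad \av{X_iX_j}\to\lambda^2u,\\
\av{X_j^4}\to12\lambda^2u^2,\qquad \av{X_i^2X_j^2}\to4\lambda^2u^2+2\lambda^4u^2 .
\end{gather*}
Denote by a bar the average over $1\le j\le n$. As $N_k\to\infty$ and then $n\to\infty$, we obtain
\begin{equation}\label{eq:regress}
\av{(\overline X+\lambda Z_0)^2}\to0,\qquad
\av{(\overline{X^2}-2\lambda u)^2}\to2\lambda^4u^2 .
\end{equation}

Let $f(x)=e^{itx}$. Since $\av{f(Z_{m_j})}=\av{f(Z_0)}$, Taylor's formula gives
\[
0=\av{f'(Z_0)\overline X}+\tfrac12\av{f''(Z_0)\overline{X^2}}+O\big(|t|^3\av{\overline{X^4}}^{3/4}\big).
\]
Insert \eqref{eq:regress} and divide by $\lambda$:
\[
\limsup_{k\to\infty}\big|\av{uf''(Z_0)-Z_0f'(Z_0)}\big|\le C_t\big(\lambda u+\lambda^{1/2}u^{3/2}\big).
\]
As $\lambda$ is arbitrarily small, the left side is zero. The second moments are bounded, so the characteristic function $\phi$ of any limit law of $Z_0$ satisfies $\phi'(t)=-ut\phi(t)$. Thus $Z_0$ converges along $N_k$ to a centered Gaussian of variance $\sigma^2\int w^2$.

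Binary expansion of $n$, stationarity and Minkowski's inequality give
\begin{equation}\label{eq:L4}
\av{S_n^4}^{1/4}\le4\sqrt{\Theta n}\qquad\text{for all }n .
\end{equation}
The rescaled paths are therefore tight, by Kolmogorov's criterion. Varying $w$ identifies their limit on $[0,1]$ along $N_k$ as $\sigma W$. Since $N_{k+1}/N_k\to1$, a change of time extends the convergence to all $N$ and to all bounded time intervals. By \eqref{eq:L4}, also $\av{S_n^2}/n\to\sigma^2$.

\subsection{The diffusion coefficient does not vanish}

It remains to show that $\sigma^2>0$ almost everywhere. By Lemma~\ref{l:cancel}, every term of $\E_{\beta,\beta'}R_B(0)$ is nonnegative, and the term $a=0$ equals $1$. With \eqref{eq:R}, this gives
\begin{equation}\label{eq:mean}
\E_{\beta,\beta'}\sigma^2\ge1\quad\text{for almost all }(\alpha,\alpha').
\end{equation}
So a zero--one law is enough.

The sequence $R(m)$ is a limit of covariances, hence $R(m)=\int e^{im\vartheta}d\mu(\vartheta)$ for a measure $\mu$ of mass $\sigma^2$. Lemma~\ref{l:rigid} says that $e^{im_j\vartheta}\to1-\lambda$ weakly in $L^2(\mu)$. Since $|1-\lambda|<1$, \emph{the measure $\mu$ has no atoms}.

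Fix typical $\alpha,\alpha',\beta'$, and let $\mathcal Z=\{\beta:\sigma^2=0\}$. Let $\beta^{r,k}$ be obtained from $\beta$ by replacing $\beta_r$ with $\beta_r-2k\alpha$. For almost every $\beta$, the results above hold at all the points $\beta^{r,k}$. For step functions $h$ on $\T$, define
\[
Uh(y)=\chi(y)h(y+\alpha),\qquad
\|h\|_*=\limsup_{k\to\infty}N_k^{-1/2}\Big\|\sum_{0\le n<N_k}U^nh(y)\,g'_n(z)\Big\|_{L^2(\T^2)} .
\]
Then $\|Uh\|_*=\|h\|_*$. Let $\mathcal N$ be the set of $h$ such that $\|Q(U)h\|_*=0$ for some nonzero real polynomial $Q$. It is a $U$-invariant linear space. If $Q(U)h\in\mathcal N$ with $Q\ne0$, then $h\in\mathcal N$.

Put $h_{r,k}(y)=\omega_{2k}(y-\beta_r)$, which is $1$-periodic. By \eqref{eq:cob}, passing from $\beta$ to $\beta^{r,k}$ multiplies $\chi(y)$ by $h_{r,k}(y)h_{r,k}(y+\alpha)$. Mark the quantities at $\beta^{r,k}$ with a tilde. Then $U^nh_{r,k}=h_{r,k}\,\tilde g_n$, and \eqref{eq:wick} gives
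\[
\|Q(U)h_{r,k}\|_*^2=\int|Q(e^{i\vartheta})|^2d\tilde\mu .
\]
Because $\tilde\mu$ has no atoms,
\begin{equation}\label{eq:equiv}
h_{r,k}\in\mathcal N\iff\beta^{r,k}\in\mathcal Z .
\end{equation}

Along the denominators, $2q\alpha\to0$ modulo $2$. Translations are continuous in $L^1$. So along a subsequence of the denominators with $q|\delta|<1/(16M)$, we have $\mathbf 1_{\mathcal Z}(\beta^{r,q})\to\mathbf 1_{\mathcal Z}(\beta)$ almost everywhere. Hence, for almost every $\beta\in\mathcal Z$, there is a separating $q$ with $\beta^{r,q}\in\mathcal Z$ for all $r$. Fix such $\beta$ and $q$.

By \eqref{eq:equiv} and \eqref{eq:tower}, the functions $1$ and $\mathbf 1_{A+\beta_r}$ belong to $\mathcal N$. Let $I_r=I+\beta_r$. As $q$ is separating, $\chi$ is constant in the interior of each $I_r-k\alpha$, $0\le k<q$. Thus
\[
\mathbf 1_{A+\beta_r}=\sum_{0\le k<q}\pm\,U^k\mathbf 1_{I_r},
\qquad\text{and so}\qquad \mathbf 1_{I_r}\in\mathcal N .
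\]

The points $\beta_r-k\alpha$, $k\ge0$, are almost surely distinct. Call $k$ the index of such a point. Let $\mathcal M$ be the $U$-invariant space of step functions that jump only at these points. The function $U^k\mathbf 1_{I_r}\in\mathcal N$ jumps at $\beta_r-(k+q)\alpha$, and all its other jumps have index at most $k$. Subtracting multiples of these functions, we can remove from any $h\in\mathcal M$ all jumps of index at least $q$.

So $\mathcal M$ is finite-dimensional modulo $\mathcal N$. For $h\in\mathcal M$, the functions $h,Uh,U^2h,\dots$ are then linearly dependent modulo $\mathcal N$, which means that $h\in\mathcal N$. In particular $h_{r,1}\in\mathcal N$, and $\beta^{r,1}\in\mathcal Z$ for every $r$.

Up to null sets, $\mathcal Z$ is therefore invariant under translations that generate a dense subgroup. Its measure is $0$ or $1$. The same holds with the roles of $\beta$ and $\beta'$ exchanged. For almost all $(\alpha,\alpha')$, the set $\{\sigma^2=0\}$ thus has measure $0$ or $1$ in $(\beta,\beta')$. By \eqref{eq:mean} it has measure $0$. This completes the proof of Theorem~\ref{th:D}.

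\subsection{Diffusion in a forced staircase map}

Theorem~\ref{th:D} also covers a variant of the one-dimensional model of \cite{stair,CCFV}, with a square wave in place of the sinusoidal forcing. Choose a $1$-periodic, integer-valued step function $k$ with
\[
(-1)^{k(y)}=\chi(y)\omega(y)\omega(y+\alpha),\qquad \int k=\tfrac12-\alpha-\tfrac12\int\chi' .
\]
This is possible because an even-valued step function can have any mean. Consider
\[
x(t+1)=F(x(t))+\tfrac14\chi'(z+t\alpha'),\qquad
F(x)=x+\omega(2x)+\tfrac12\big(\alpha+k(2x)\big)-\tfrac14 .
\]
The map $F$ has slope one and finitely many steps per cell, and $F(x+1)=F(x)+1$.

The variables $y=2x\bmod1$ and $s=\omega(2x)$ evolve according to \eqref{eq:map}. The condition on $\int k$ removes the drift, so $x(t)-x(0)=S_t+O(\mathcal D_t)$. By Borel--Cantelli along powers of $2$, $\mathcal D_t=o(\sqrt t)$ almost everywhere. Take $x(0)$ and $z$ uniform in $[0,1)$. For almost all parameters, $\av{[x(t)-x(0)]^2}\sim\sigma^2t$ with $\sigma>0$, and the scaling limit is Brownian.

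\section{Heat transport through the stack}
\label{sec:heat}

We use the standard arrangement for billiard channels \cite{AACG,LWH}. The plates at $x=0$ and $x=L$ are replaced by walls at temperatures $T_1$ and $T_2$. Wall $i$ absorbs all incoming particles. It emits particles uniformly, at rate $\nu$ per unit area, with flux density $|v_x|f_i(v)$, where
\[
f_i(v)=\frac{\nu}{2\pi T_i^2}\,e^{-|v|^2/2T_i}.
\]
The slab is symmetric under $x\mapsto L-x$, so equal emission rates give zero particle current.

In the stationary state, the density at a phase point is $f_i(v)$ if its backward orbit ends at wall $i$. For almost every geometry this defines the state almost everywhere, since by Theorem~\ref{th:D}b) almost every orbit of the infinite stack is unbounded in $x$.

Let $J_L$ be the stationary energy current per unit area. For $0<\xi<1$, let $T_L(\xi)$ be the mean of $|v|^2/3$ per particle in the layer $\lfloor\xi L\rfloor<x<\lfloor\xi L\rfloor+1$. Define the probability density
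\[
\varrho(\alpha,\alpha')=\frac1\pi\sum_{k,l\in\Z}\big[1+(\alpha+k)^2+(\alpha'+l)^2\big]^{-2}
\]
on $\T^2$. It is bounded and positive.

\begin{theorem}[Fourier's law]\label{th:F}
Let $M\ge M_0$. For almost every geometry $(\beta,\beta')$ and all $T_1,T_2>0$,
\[
\lim_{L\to\infty}LJ_L=\kappa\,(T_1-T_2),\qquad
\kappa=2\nu\int_{\T^2}\sigma^2\varrho\;d\alpha\,d\alpha'\in(0,\infty),
\]
and
\begin{equation}\label{eq:profile}
\lim_{L\to\infty}T_L(\xi)=\frac{(1-\xi)\,T_1^{1/2}+\xi\,T_2^{1/2}}{(1-\xi)\,T_1^{-1/2}+\xi\,T_2^{-1/2}} .
\end{equation}
Moreover $\E_{\beta,\beta'}|\kappa-2\nu|\to0$ as $M\to\infty$.
\end{theorem}

The profile \eqref{eq:profile} is linear to first order in $T_1-T_2$. The value $2\nu$ is the conductivity of plates that reflect or transmit by independent tosses of a fair coin.

\subsection{From diffusion to transmission}

Let $\tau_L$ be the probability, given $s_0=1$, that $S_n$ reaches $L$ before returning to $0$. This is a rare event that begins at the microscopic scale, so the Brownian limit does not apply to it directly. We count instead the crossings of all translates of the slab by one long path. The link between such counts and the variation of a nearby path is that of \L ochowski's indicatrix theorem \cite{Loch}. We prove the inequality we need.

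\begin{lemma}\label{l:trans}
Let $(s_n)$ be a stationary sequence of signs with mean zero, and define $\Theta$ as in Theorem~\ref{th:D}. Then $L\tau_L\le C\Theta$ for $L\ge2$, with an absolute constant $C$. If $\Theta<\infty$ and $N^{-1/2}S_{Nt}$ converges in law to $\sigma W_t$, then $L\tau_L\to\sigma^2$.
\end{lemma}

\begin{proof}
Let $\mathcal U_N$ be the number of upcrossings of $[a,a+L]$ completed during $[0,N]$, summed over $a\in\Z$. Call $n$ a \emph{start} if, after time $n$, the walk reaches $S_n+L$ before returning to $S_n$. Each $n$ is a start with probability $\tau_L/2$.

Completed upcrossings correspond one to one to the starts $0\le n<N$ whose passage ends by time $N$. The remaining starts $n<N$ lie at distinct levels in $(S_N-L,S_N)$. Therefore
\begin{equation}\label{eq:starts}
\big|\tfrac12N\tau_L-\av{\mathcal U_N}\big|\le L .
\end{equation}

Next we show that
\begin{equation}\label{eq:UI}
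\|\mathcal U_N\|_{L^{4/3}}\le CN\Theta/L\qquad(N\ge L^2).
\end{equation}
If $\Theta>L^2$, this follows from $\mathcal U_N\le N$. Otherwise choose $K\ge0$ with $2^K\le L^2/\Theta<2^{K+1}$. Since $\Theta\ge1$, rounding $N$ up to a multiple of $2^K$ at most doubles it. With $[n]_k=2^k\lfloor n/2^k\rfloor$, write
\[
S_n=S_{[n]_K}+\sum_{k<K}\big(S_{[n]_k}-S_{[n]_{k+1}}\big).
\]
Define $\psi_n$ by deleting the $k$-th difference whenever its absolute value is at most
\[
c_k=\frac L{40}\,2^{-(K-k)/6}.
\]
Then $|S_n-\psi_n|\le L/4$. An upcrossing of $[a,a+L]$ by $S$ forces $\psi$ across the unit interval centered at $a+L/2$. These unit intervals do not overlap, so $\mathcal U_N\le\sum_{n<N}|\psi_{n+1}-\psi_n|$.

On each dyadic block of length $2^{k+1}$, the $k$-th difference takes two values: zero, and an increment distributed as $S_{2^k}$. Also
\[
\big\|S_{2^k}\mathbf 1\{|S_{2^k}|>c_k\}\big\|_{L^{4/3}}\le\av{S_{2^k}^4}^{3/4}c_k^{-2}\le\Theta^{3/2}2^{3k/2}c_k^{-2}.
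\]
Minkowski's inequality now yields
\[
\frac{\|\mathcal U_N\|_{L^{4/3}}}N\le\Theta^{1/2}2^{-K/2}+\sum_{k<K}\Theta^{3/2}2^{k/2}c_k^{-2}
\le\Theta^{1/2}2^{-K/2}+C\,\frac{\Theta^{3/2}2^{K/2}}{L^2}\le C\,\frac\Theta L .
\]
This proves \eqref{eq:UI}. Letting $N\to\infty$ in \eqref{eq:starts} gives $L\tau_L\le C\Theta$.

For the limit, fix an integer $t\ge1$. For a continuous path $f$ on $[0,t]$, let $u_a(f)$ be its number of upcrossings of $[a,a+1]$, and put $\mathcal V_t(f)=\int u_a(f)\,da$. With $f_L(r)=S_{L^2r}/L$,
\[
\mathcal U_{tL^2}/L=\int u_{\lfloor aL\rfloor/L}(f_L)\,da .
\]
Suppose that $f_L\to f$ uniformly. The integrands are then uniformly bounded, by equicontinuity, and vanish outside a fixed interval. They converge to $u_a(f)$ unless $a$ or $a+1$ is a local extreme value of $f$, endpoints included. There are only countably many such values.

So $\mathcal U_{tL^2}/L$ converges in law to $\mathcal V_t(\sigma W)$, which has the law of $\mathcal V_{\sigma^2t}(W)$. By \eqref{eq:UI}, the means converge too. Write $\Phi(t)$ for the mean of $\mathcal V_t(W)$. Then \eqref{eq:starts} gives
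\[
\limsup_{L\to\infty}\big|\tfrac12\,t\,L\tau_L-\Phi(\sigma^2t)\big|\le1 .
\]
The same inequality applies to the simple random walk, for which $\sigma=1$ and $L\tau_L=1$. Since $\Phi$ is monotone, this shows that $\Phi(t)=t/2+O(1)$. Dividing by $t$ and letting $t\to\infty$ gives $L\tau_L\to\sigma^2$.
\end{proof}

\subsection{Current and temperature profile}

We can now prove Theorem~\ref{th:F}. By Theorem~\ref{th:D} and Fubini, almost every geometry has two properties. The function $\Theta$ is integrable in $(\alpha,\alpha')$, and Theorem~\ref{th:D}b) holds for almost every $(\alpha,\alpha')$. Fix such a geometry.

The speed and the direction of an emitted particle are independent. Its mean energy is $2T_i$. The direction follows the cosine law, under which $\mathbf a=(v_y,v_z)/|v_x|$ has density $\pi^{-1}(1+|\mathbf a|^2)^{-2}$ in the plane. So $(\alpha,\alpha')$ has density $\varrho$, at either wall. Transmission does not depend on the speed, and the speed is conserved. Hence
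\[
J_L=2\nu\,(T_1-T_2)\int_{\T^2}\tau_L\,\varrho\;d\alpha\,d\alpha' .
\]
By Lemma~\ref{l:trans}, $L\tau_L\to\sigma^2$ almost everywhere and $L\tau_L\le C\Theta$. Dominated convergence gives the limit of $LJ_L$, with $\kappa<\infty$. Since $\sigma^2>0$ almost everywhere, $\kappa>0$. The limit $M\to\infty$ follows from Theorem~\ref{th:D}c), because $\varrho$ is bounded.

For the profile, fix typical values of $|v_x|,v_y,v_z$. Choose the position in the layer and the sign of $v_x$ uniformly. The backward orbit is governed by \eqref{eq:map} with parameters $(-\alpha,-\alpha')$. By Theorem~\ref{th:D}b), its probability of reaching $x=0$ before $x=L$ tends to the Brownian value $1-\xi$.

By dominated convergence, the mass and the energy in the layer converge to those of $(1-\xi)f_1+\xi f_2$. We have
\[
\int f_i\,dv=\nu\sqrt{2\pi/T_i},\qquad \frac13\int|v|^2f_i\,dv=\nu\sqrt{2\pi T_i},
\]
and \eqref{eq:profile} follows. This proves Theorem~\ref{th:F}.

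The conductivity can also be expressed through equilibrium diffusion. Take a particle in the infinite stack, with uniform position in a cell and Maxwellian velocity at temperature $T$. It makes $|v_x|t+O(1)$ steps in time $t$. By Theorem~\ref{th:D}, \eqref{eq:L4} and dominated convergence, its mean square displacement along $x$ is asymptotic to $2Dt$, where
\[
D=\sqrt{T/2\pi}\int_{\T^2}\sigma^2\varrho\;d\alpha\,d\alpha' .
\]
The equilibrium particle density is $n_0=\nu\sqrt{2\pi/T}$. Thus $\kappa=2n_0D$.

\section{Concluding remarks}

Normal heat conduction needs neither chaos nor spatial disorder. In the stack of plates all mirrors are parallel, each orbit uses only two velocities, and the whole geometry is specified by $4M$ numbers. Yet the current obeys Fourier's law, and for large $M$ the conductivity is typically close to that of random scattering.

The proof identifies two mechanisms. The edges of the holes produce cancellations at most scales, which give a finite Green--Kubo sum and Gaussian moments up to order four. This is a precise form of the finite size instability proposed in \cite{CCFV}. Near recurrences then turn these four moments into a Gaussian law.

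The result has limits. The threshold $M_0$ given by the proof is very large. The particles do not interact, so the local state is a mixture of two Maxwellians rather than a local equilibrium, as in other Lorentz-type models \cite{DD}. The argument uses both transverse directions. It does not settle the planar channels with irrational triangles, nor the staircase map with sinusoidal forcing.

\end{document}
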